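\documentclass[12pt, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{A short proof of the Hudson theorem in LCA groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hudson's theorem identifies the functions on $\R^d$ with nonnegative Wigner distribution as the Gaussians. F.~Nicola and F.~Riccardi solved the same problem on $2$-regular LCA groups with a compact open subgroup: if doubling preserves the Haar measure, the solutions are the multiples of translates of subcharacters of second degree, and otherwise there is no nonzero solution. Their proof relies on the classification of the extremizers of a Wehrl entropy bound. We give a short and self-contained proof of both statements. Moyal's formula shows that a solution is fixed by the reflection about every point of phase space where its Wigner distribution is nonzero. Combining two such reflections gives the functional equation of a character of second degree.
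\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a locally compact Abelian (LCA) group, with dual group $\widehat A$. Assume that $A$ is \emph{$2$-regular}, which means that the doubling map $x\mapsto 2x$ is a topological automorphism, and write $2^{-1}$ for its inverse. The \emph{Wigner distribution} of $f\in L^2(A)$ is
\begin{equation}\label{eq wigner}
Wf(x,\xi)=\int_A f(x+2^{-1}y)\,\overline{f(x-2^{-1}y)}\,\overline{\xi(y)}\,dy,\qquad (x,\xi)\in A\times\widehat A .
\end{equation}
It plays the role of a phase-space probability density for the state $f$, except that it can be negative. One would therefore like to know for which $f$ it is not.

For $A=\R^d$ the nonzero solutions are the Gaussians, by the theorem of R.~L.~Hudson \cite{hudson} and its multidimensional version \cite{soto}. For $A=\Z_d^n$ with $d$ odd, D.~Gross \cite{gross} proved that they are the stabilizer states. Totally disconnected groups were treated in \cite{beny} under a continuity assumption. F.~Nicola and F.~Riccardi \cite{NR} then settled the case of all $2$-regular groups with a compact open subgroup, which covers infinite quantum spin systems as well as $n$-adic groups. Their answer involves the \emph{subcharacters of second degree}, that is, Weil's characters of second degree of a compact open subgroup, extended by zero (Definition \ref{def sub} below).

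\begin{theorem}[{\cite[Theorem 1.1]{NR}}]\label{thm 1}
Assume that the LCA group $A$ is $2$-regular, that it has a compact open subgroup, and that doubling preserves its Haar measure. For $f\in L^2(A)$, each of the following properties implies the other.
\begin{itemize}
\item[(a)] $Wf\geq0$ on the whole of $A\times\widehat A$.
\item[(b)] $f=c\,\phi(\cdot-x_0)$ almost everywhere, where $c\in\C$, $x_0\in A$ and $\phi$ is a subcharacter of second degree of $A$.
\end{itemize}
\end{theorem}

The remaining groups in this class admit no nontrivial solution.

\begin{theorem}[{\cite[Theorem 1.3]{NR}}]\label{thm 2}
Assume that the LCA group $A$ is $2$-regular, that it has a compact open subgroup, and that doubling does not preserve its Haar measure. Then the Wigner distribution of every nonzero $f\in L^2(A)$ is negative somewhere.
\end{theorem}

The proof in \cite{NR} develops an idea of E.~H.~Lieb \cite{lieb}. A refined Fourier inversion formula, applied to the ambiguity function, shows that a solution is an extremizer of an $L^1$ bound for the short-time Fourier transform. The conclusion is then drawn from the classification of these extremizers in \cite{nicola}, which in turn uses the structure of the maximal compact open isotropic subgroups of $A\times\widehat A$. The converse implication also depends on \cite{nicola}.

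The purpose of this note is to prove both theorems directly, with none of these tools. In the setting of Theorem \ref{thm 1} the argument runs as follows. Let $\|f\|=1$ and $Wf\geq0$. We have $Wf(z)=\langle f,R_zf\rangle$, where the unitary operator $R_z$ is the reflection about the point $z$ of phase space, so $Wf\leq1$. Moyal's formula gives $\int (Wf)^2=1$ and, when applied to the pair $f,R_zf$, it also gives $\int Wf=1$. Hence $Wf$ only takes the values $0$ and $1$, and $R_zf=f$ wherever $Wf(z)\neq0$. These symmetries make $f$ continuous, and two of them combine to give the equation that defines a character of second degree. The converse amounts to integrating a character over a compact group.

Several ingredients come from earlier work. The description of $Wf$ by reflections is due to A.~Grossmann \cite{grossmann} and A.~Royer \cite{royer}. Identity \eqref{eq interference} below is a case of A.~J.~E.~M.~Janssen's interference formula \cite{janssen}; see also \cite{VHC}. The closest precedent for Lemma \ref{lem main} is the proof of the finite-dimensional theorem by D.~Gross, S.~Nezami and M.~Walter \cite[Section 8.1]{GNW}, who compare moments of $Wf$ with its pointwise bound to show that $Wf$ is constant on its support. A comparison of the same kind underlies the $L^1$ bound used in \cite{NR}. Midpoints of the support of $f$ already play a role in \cite{gross}. The simplification here comes from two steps: we obtain $\int Wf$ from the interference formula, with no limiting argument, and we recover $f$ from the equations $R_zf=f$, without studying the set $\{Wf\neq0\}$.

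Section \ref{sec prelim} fixes the notation and verifies the standard identities that we need. The theorems are proved in Section \ref{sec proofs}.

\section{Notation and preliminaries}\label{sec prelim}

\subsection{Notation}
We write $A$ and $\widehat A$ additively, and denote by $z=(x,\xi)$ the points of the phase space $Z=A\times\widehat A$. The Haar measure of a set $\Omega$ is $|\Omega|$, and $\chi_\Omega$ is its indicator function. In $L^2(A)$ we use the inner product $\langle f,g\rangle=\int_A f\overline g$ and the norm $\|\cdot\|$. The Fourier transform is $\widehat f(\xi)=\int_A f\,\overline{\xi}$, and $\widehat A$ carries the Haar measure for which it is unitary on $L^2$.

Besides Plancherel's theorem, we take the following textbook facts for granted (see \cite{folland,hewitt}): the Fourier transform is injective on $L^1(A)$; translations and modulations act strongly continuously on $L^2(A)$; and an LCA group of finite Haar measure is compact. No countability assumption is made on $A$. We apply the Fubini--Tonelli theorem only to nonnegative continuous functions and to functions vanishing outside a $\sigma$-compact set, for which it is always valid; recall that the elements of $L^1$ and $L^2$ have representatives of the latter kind.

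\subsection{The doubling constant}
From now on $A$ is $2$-regular, and therefore so is $\widehat A$. By uniqueness of the Haar measure there is $\lambda>0$ with $|2\Omega|=\lambda|\Omega|$ for all Borel sets $\Omega\subset A$; equivalently, $\int_A F(x)\,dx=\lambda\int_A F(2x)\,dx$. Doubling preserves the measure exactly when $\lambda=1$.

The corresponding constant $\lambda'$ of $\widehat A$ equals $\lambda$. Indeed, for a nonzero $h\in L^1(A)\cap L^2(A)$ the Fourier transform of $h(2^{-1}\cdot)$ is $\lambda\widehat h(2\,\cdot)$, and comparing the squared $L^2$ norms gives $\lambda=\lambda^2/\lambda'$. Thus, for nonnegative measurable $F$,
\begin{equation}\label{eq dilation}
\int_Z F(2z)\,dz=\lambda^{-2}\int_Z F(z)\,dz .
\end{equation}

\subsection{Reflections and Moyal's formula}
For $f\in L^2(A)$ and $x\in A$ set
\[
k^f_x(y)=f(x+2^{-1}y)\,\overline{f(x-2^{-1}y)},\qquad y\in A.
\]
Then $k_x^f\in L^1(A)$, and $Wf(x,\cdot)$ is its Fourier transform. It is real because $k_x^f(-y)=\overline{k_x^f(y)}$. Translating $f$ translates $Wf$ in the variable $x$, and $W(cf)=|c|^2\,Wf$, so property (a) is stable under translations and multiplication by constants.

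The \emph{reflection} about $z=(x,\xi)\in Z$ is the unitary operator
\[
R_zf(t)=\xi(2t-2x)\,f(2x-t),\qquad t\in A.
\]
The following three identities are classical in $\R^d$. We include their verification.

\begin{lemma}\label{lem identities}
For $f,g\in L^2(A)$ and $z,u\in Z$, the function $Wf$ is continuous and
\begin{align}
Wf(z)&=\lambda\langle f,R_zf\rangle,\label{eq parity}\\
W(R_zf)(u)&=Wf(2z-u),\label{eq covariance}\\
\int_Z Wf(u)\,Wg(u)\,du&=|\langle f,g\rangle|^2\qquad\text{(Moyal's formula)}.\label{eq moyal}
\end{align}
\end{lemma}

\begin{proof}
The substitution $y=2t-2x$ in \eqref{eq wigner} gives \eqref{eq parity}, and continuity follows because $z\mapsto R_zf$ is continuous into $L^2(A)$.

If $z=(a,\alpha)$, then $k_x^{R_zf}(y)=\alpha(2y)\,k^f_{2a-x}(-y)$. Taking the Fourier transform in $y$ gives \eqref{eq covariance}.

Finally, let $h=f\overline g\in L^1(A)$. Translating $x$ by $2^{-1}y$, we find
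\[
\iint_{A\times A} k^f_x(y)\,\overline{k^g_x(y)}\,dx\,dy=\iint_{A\times A} h(x+y)\,\overline{h(x)}\,dx\,dy=|\langle f,g\rangle|^2 .
\]
The case $g=f$ shows that $(x,y)\mapsto k_x^f(y)$ is square integrable, and \eqref{eq moyal} follows from Plancherel's theorem in $y$.
\end{proof}

\subsection{Subcharacters of second degree}
We use the terminology of \cite{weil,nicola,NR}.

\begin{definition}\label{def sub}
A continuous function $\phi\colon A\to\C$ is a \emph{subcharacter of second degree} if there are a compact open subgroup $H\subset A$ and a continuous homomorphism $\beta\colon H\to\widehat H$, symmetric in the sense that $\beta(s)(t)=\beta(t)(s)$, such that $|\phi|=\chi_H$ and
\begin{equation}\label{eq second degree}
\phi(s+t)=\phi(s)\,\phi(t)\,\beta(s)(t),\qquad s,t\in H.
\end{equation}
\end{definition}

\section{Proof of the main results}\label{sec proofs}

Both theorems rest on the following lemma.

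\begin{lemma}\label{lem main}
Suppose that $\lambda\leq1$, and let $f\in L^2(A)\setminus\{0\}$ satisfy $Wf\geq0$. Then $\lambda=1$, and
\[
R_zf=f\quad\text{for every }z\in Z\text{ with }Wf(z)\neq0 .
\]
\end{lemma}

\begin{proof}
We may assume $\|f\|=1$. Write $W=Wf$. By \eqref{eq parity} and \eqref{eq moyal} we have $0\leq W\leq\lambda$ and $\int_Z W^2=1$. Moyal's formula with $g=R_zf$, together with \eqref{eq parity} and \eqref{eq covariance}, reads
\begin{equation}\label{eq interference}
\int_Z W(u)\,W(2z-u)\,du=\lambda^{-2}\,W(z)^2 .
\end{equation}
Integrate this over $z\in Z$. Since $W\geq0$, Tonelli's theorem and \eqref{eq dilation} give $\lambda^{-2}\big(\int_Z W\big)^2=\lambda^{-2}$. Hence $\int_Z W=1$, and
\[
\int_Z W\,(\lambda-W)=\lambda-1\leq0 .
\]
The integrand is continuous and nonnegative, so $\lambda=1$ and $W(1-W)$ vanishes identically. If $W(z)\neq0$, then $\langle f,R_zf\rangle=W(z)=1$, and therefore $\|f-R_zf\|^2=0$.
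\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 1}]
Here $\lambda=1$.

\smallskip
\noindent $(b)\implies(a)$. It is enough to treat $f=\phi$, with $H$ and $\beta$ as in Definition \ref{def sub}. The subgroup $2H\subset H$ has the same finite positive measure as $H$, so $2H=H$. Now
\[
W\phi(x,\xi)=\int_A\phi(x+t)\,\overline{\phi(x-t)}\,\overline{\xi(2t)}\,dt .
\]
The integrand vanishes unless $x\pm t\in H$. This condition forces $2x,2t\in H=2H$, that is, $x,t\in H$. For such $x$ and $t$, by \eqref{eq second degree}, the integrand equals
\[
\psi(t)\,\beta(x)(2t)\,\overline{\xi(2t)},\qquad\text{where }\psi(t)=\phi(t)\,\overline{\phi(-t)} .
\]
Since $\beta(-s)(-t)=\beta(s)(t)$, equation \eqref{eq second degree} also shows that $\psi$ is a character of $H$. So $W\phi(x,\xi)$ is zero for $x\notin H$, while for $x\in H$ it is the integral over $H$ of a character of $H$, which is $0$ or $|H|$.

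\smallskip
\noindent $(a)\implies(b)$. If $f=0$, take $c=0$ and let $\phi$ be the indicator function of a compact open subgroup. Assume now $f\neq0$.

We first show that $f$ has a continuous representative. By \eqref{eq moyal}, $Wf$ is not identically zero. Being continuous, it is nonzero on $U\times\{\xi\}$ for some $\xi\in\widehat A$ and some compact set $U\subset A$ with nonempty interior. In terms of $g=\overline\xi f$, the equation $R_{(x,\xi)}f=f$ of Lemma \ref{lem main} says that $g=g(2x-\cdot)$ in $L^2(A)$, for every $x\in U$. Averaging over $s=2x\in 2U$, we obtain
\[
g(t)=\frac1{|2U|}\int_{2U}g(s-t)\,ds\qquad\text{for almost every }t\in A.
\]
The right-hand side is continuous in $t$, because translation is continuous in $L^2(A)$. We may thus assume that $g$, and hence $f$, is continuous.

Choose $x_0\in A$ with $c=f(x_0)\neq0$, and put
\[
\phi=c^{-1}f(\cdot+x_0),\qquad H=\{t\in A:\ \phi(t)\neq0\}.
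\]
Then $\phi$ is continuous, $\phi(0)=1$ and $W\phi\geq0$. Let $a\in H$. The continuous integrable function $k^\phi_{2^{-1}a}$ takes the value $\phi(a)\neq0$ at the point $a$, so its Fourier transform $W\phi(2^{-1}a,\cdot)$ is nonzero at some $\xi_a\in\widehat A$. By Lemma \ref{lem main}, $\phi=R_{(2^{-1}a,\xi_a)}\phi$, and this holds at every point since both sides are continuous. Evaluating at $a+t$, we get
\[
\phi(a+t)=\xi_a(a)\,\xi_a(2t)\,\phi(-t),\qquad a\in H,\ t\in A.
\]
Taking $t=0$ gives $\phi(a)=\xi_a(a)$, so $|\phi|=\chi_H$. Taking $a=0$ gives $\phi(-t)=\overline{\xi_0(2t)}\,\phi(t)$. Substituting both relations, we arrive at
\begin{equation}\label{eq functional}
\phi(a+t)=\phi(a)\,\phi(t)\,\gamma_a(t),\qquad a\in H,\ t\in A,
\end{equation}
where $\gamma_a=2\xi_a-2\xi_0\in\widehat A$.

By \eqref{eq functional}, $H$ is closed under addition, and the choice $t=-a$ shows that $-a\in H$ whenever $a\in H$. So $H$ is an open subgroup, and it is compact because $|H|=\|\phi\|^2<\infty$. Finally, define $\beta(a)=\gamma_a|_H\in\widehat H$. The function
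\[
\beta(a)(t)=\phi(a+t)\,\overline{\phi(a)}\,\overline{\phi(t)}
\]
is symmetric and continuous on the compact set $H\times H$. It is multiplicative in $t$, hence also in $a$, so $\beta\colon H\to\widehat H$ is a continuous symmetric homomorphism. Therefore $\phi$ is a subcharacter of second degree, and $f=c\,\phi(\cdot-x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 2}]
If $K$ is a compact open subgroup, then $2K\subset K$ and $0<|K|<\infty$, so $\lambda\leq1$. Since $\lambda\neq1$ by assumption, Lemma \ref{lem main} shows that no nonzero $f$ satisfies $Wf\geq0$.
\end{proof}

\begin{remark}
For $f\neq0$, the proof of $(a)\implies(b)$ does not use the existence of a compact open subgroup; it produces one. Consequently, a $2$-regular LCA group with $\lambda\leq1$ carries a nonzero function with nonnegative Wigner distribution if and only if $\lambda=1$ and it has a compact open subgroup. For instance, there is no such function on $\R^d\times\Q_2^m$ with $m\geq d\geq1$, where $\lambda=2^{d-m}$. These groups fall outside the hypotheses of Theorems \ref{thm 1} and \ref{thm 2}.
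\end{remark}

\end{document}
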